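\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coag}{\mathscr{C}}
\newcommand{\frag}{\mathscr{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title{Global convergence to peak solutions\\ for a coagulation-fragmentation equation}
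\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a coagulation-fragmentation equation in which only particles of comparable size merge and every particle splits into equal halves. Bonacini, Niethammer and Vel\'azquez found equilibria made of Dirac peaks and proved convergence to them for small, strongly concentrated perturbations. We remove all smallness assumptions. For every initial datum of finite mass whose support leaves a periodic gap as wide as the range of the coagulation kernel, we obtain convergence to a finite sum of peak solutions. Under an explicit bound on the width of the support, optimal for kernels near the diagonal, the limit is a single peak solution, its position is given by a formula, and the convergence is exponential. The gap cannot be dispensed with: for a class of kernels it is necessary as well as sufficient, and smooth positive equilibria occur for kernels arbitrarily close to the diagonal.
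\end{abstract}

\section{Introduction}\label{sect:intro}

This paper concerns the long-time behaviour of the equation
\begin{equation}\label{eq:cf}
\partial_t f=\coag[f]+\frag[f]
\end{equation}
for a distribution $f$ of particle sizes $\xi>0$, where
\begin{align*}
\coag[f](\xi)&:=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta)f(\eta)\de\eta-f(\xi)\int_0^\infty K(\xi,\eta)f(\eta)\de\eta,\\
\frag[f](\xi)&:=\gamma(2\xi)f(2\xi)-\frac14\gamma(\xi)f(\xi).
\end{align*}
The operator $\frag$ describes splitting into two equal parts. The kernel $K$ vanishes once the ratio of the two sizes reaches a number $R_0<2$.

Bonacini, Niethammer and Vel\'azquez \cite{BNV1} showed that for every mass $M>0$ and every $\sigma>0$ there is an equilibrium
\[
\bar f[M,\sigma]=\sum_{n\in\Z}\bar m_n\delta_{2^n\sigma},
\]
which we call the \emph{peak solution} of mass $M$ and phase $\sigma$. They proved its local stability among measures with the same support. In \cite[Theorem~2.6]{BNV2} they allowed each peak to have a small width. That theorem provides, for each $M$, a small $\delta_0>0$ such that a solution converging to some peak solution exists whenever
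\begin{itemize}
\item[(a)] the initial datum is supported in the intervals $(2^{n-\delta_0},2^{n+\delta_0})$, $n\in\Z$, and
\item[(b)] the numbers of particles in these intervals agree with an equilibrium sequence up to a relative error $\delta_0$, uniformly in $n$.
\end{itemize}
To our knowledge this is still the best available result for these kernels. As explained in \cite{BNV1}, the entropy method of \cite{LM} does not apply, because the equilibria are mutually singular. The recent work \cite{BT} proves convergence without detailed balance, but in a perturbative setting with a unique equilibrium. For pure coagulation, peak formation was observed in \cite{HNV}, and the exactly diagonal kernel was analysed globally in \cite{LNV}.

We drop assumption (b) altogether. We replace (a) by the requirement that the datum $f_0$ has a \emph{gap}, that is, vanishes on $\bigcup_n 2^n(s,R_0s)$ for some $s>0$. Our results are the following.
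\begin{enumerate}
\item Every datum of finite mass with a gap gives rise to a solution which converges to a finite sum of non-interacting peak solutions (Theorem~\ref{thm:global}).
\item If (a) holds with an explicit $\delta_0$, independent of the mass, the solution converges exponentially fast to $\bar f[M,\sigma]$ with
\begin{equation}\label{eq:introsigma}
\sigma=\frac{M}{\sum_{n\in\Z}2^n f_0\bigl((2^{n-\delta_0},2^{n+\delta_0})\bigr)}
\end{equation}
(Theorem~\ref{thm:exp}). This $\delta_0$ is optimal for every kernel with $R_0\le\sqrt2$.
\item Without the gap, the first statement is false (Theorem~\ref{thm:sharp}). For a class of kernels, a solution converges to peaks \emph{if and only if} its datum has a gap. Moreover, for arbitrarily short interaction range there are kernels with a smooth positive equilibrium.
\end{enumerate}
We also prove uniqueness for a class of data containing that of \cite{BNV2}. The growth exponents $\alpha$ of $K$ and $\beta$ of $\gamma$, restricted in \cite{BNV2} to $0<\alpha<1<\beta<2$, need only satisfy $\beta>0$ and $\alpha<\beta+1$. The last inequality is optimal except possibly for the case of equality.

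The starting point is to write a size as $\xi=2^ns$, with a \emph{level} $n\in\Z$ and a \emph{phase} $s$. Splitting does not change the phase. In the presence of a gap, merging replaces two phases by their arithmetic mean. If a particle of level $n$ is given the weight $2^n$, the distribution of phases therefore has constant total weight, constant mean and decreasing variance. This is the mechanism of the bounded confidence model of Deffuant et al.\ \cite{DNAW}. For the mean-field version of that model, G\'omez-Serrano, Graham and Le Boudec \cite{GGL} used convexity to prove convergence to finitely many non-interacting atoms, and Section~\ref{subsect:phases} follows their idea. In our case the interactions take place on infinitely many levels, whose populations are unknown and may initially vanish. We control them by maximum principles for partial sums, a device used in \cite{LNV} and, for the Becker--D\"oring equations, in \cite{CEL}. The creation of moments by strong fragmentation is classical, see \cite{ELMP}. Discrete Hardy and Poincar\'e inequalities were used to obtain exponential rates in \cite{CL,BNV1,BNV2}.

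\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sect:setting} contains the hypotheses and the statements. Section~\ref{sect:strategy} outlines the argument and provides the a priori bounds and the equations for the phases. A linear estimate is proved in Section~\ref{sect:linear}, and the two convergence theorems in Section~\ref{sect:proof}. Data without a gap are treated in Section~\ref{sect:nogap}. Existence and uniqueness are proved in Appendix~\ref{sect:appendix}.

\section{Setting and main results}\label{sect:setting}

\subsection{Assumptions on the kernels}

The coagulation kernel is
\begin{equation}\label{eq:K}
K(\xi,\eta)=\frac{1}{\xi+\eta}\,k\Bigl(\frac{\xi+\eta}{2}\Bigr)q(\xi,\eta),\qquad q(\xi,\eta):=Q\Bigl(\frac{\eta-\xi}{\eta+\xi}\Bigr),
\end{equation}
where $Q\ge0$ is even and Lipschitz, $Q(0)=1$, and $\supp Q\subset(-\frac13,\frac13)$. The functions $k,\gamma\in C([0,\infty))\cap C^1((0,\infty))$ satisfy
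\begin{equation}\label{eq:growth}
k(\xi)\asymp(1+\xi)^{\alpha+1},\quad \gamma(\xi)\asymp(1+\xi)^\beta,\quad \xi|k'(\xi)|\le Ck(\xi),\quad \xi|\gamma'(\xi)|\le C\gamma(\xi),
\end{equation}
with
\begin{equation}\label{eq:range}
\beta>0,\qquad \alpha<\beta+1.
\end{equation}
Here $\asymp$ means that the quotient of the two sides lies between positive constants. All kernels of \cite{BNV2} satisfy these assumptions. We set $b:=\gamma/4$, $b_*:=\inf b>0$, and
\[
R_0:=\sup\{R\ge1: q(1,R)>0\},\qquad R_1:=\min\{R\ge1:q(1,R)=0\}.
\]
Then $1<R_1\le R_0<2$, and $R_1=R_0$ exactly when $\{Q>0\}$ is an interval.

\begin{definition}[Gap]\label{def:gap}
An interval $I=[s_-,s_+]$, with $0<s_-\le s_+$, is \emph{admissible} if $R_0s_+\le2s_-$. We write $\Omega_I:=\bigcup_{n\in\Z}2^nI$. A measure on $(0,\infty)$ \emph{has a gap} if it is supported in $\Omega_I$ for some admissible $I$.
\end{definition}

If $I$ is admissible, $\xi,\eta\in\Omega_I$ and $K(\xi,\eta)>0$, then $\xi$ and $\eta$ belong to the same interval $2^nI$, and $\xi+\eta\in2^{n+1}I$.

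\subsection{Weak formulation and well-posedness}

The \emph{mass} of a nonnegative Radon measure $f$ on $(0,\infty)$ is $\int\xi f(\dd\xi)$. We always assume it to be positive and finite.

\begin{definition}[Weak solution]\label{def:weak}
A family $(f_t)_{t\ge0}$ of such measures is a \emph{weak solution} to \eqref{eq:cf} if $t\mapsto\xi f_t$ is narrowly continuous and
\begin{equation}\label{eq:weak}
\begin{split}
\frac{\dd}{\dd t}\int\xi\psi(\xi)f_t(\dd\xi)
&=\iint\xi K(\xi,\eta)\bigl[\psi(\xi+\eta)-\psi(\xi)\bigr]f_t(\dd\xi)f_t(\dd\eta)\\
&\quad+\int\xi b(\xi)\bigl[\psi(\xi/2)-\psi(\xi)\bigr]f_t(\dd\xi)
\end{split}
\end{equation}
for every $\psi\in C((0,\infty))$ which is constant near $0$ and constant near $\infty$.
\end{definition}

The integrands on the right have compact support, and $\psi=1$ gives conservation of mass. A weak solution $g$ in the logarithmic variables of \cite{BNV2} gives one in the present sense: $f$ is $\ln2$ times the image of $g$ under $x\mapsto2^x$. Let
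\[
\|f\|_*:=\sup_{L>0}\frac1{L^2}\int_{(0,L]}\xi f(\dd\xi).
\]

\begin{theorem}[Well-posedness]\label{thm:wp}
For every $f_0$ of finite mass there is a weak solution with datum $f_0$. If $\supp f_0\subset\Omega_I$ with $I$ admissible, there is one which is supported in $\Omega_I$ for all times. If $\|f_0\|_*<\infty$, the weak solution is unique.
\end{theorem}

The data considered in \cite{BNV1,BNV2} all satisfy $\|f_0\|_*<\infty$.

\subsection{Stationary solutions}

We recall the equilibria of \cite{BNV1} in a form suited to our hypotheses. For a measure $\sum_n\bar m_n\delta_{2^n\sigma}$, merging at size $2^n\sigma$ balances splitting at size $2^{n+1}\sigma$ when
\begin{equation}\label{eq:balance}
\tfrac12K(2^n\sigma,2^n\sigma)\,\bar m_n^2=b(2^{n+1}\sigma)\,\bar m_{n+1}.
\end{equation}
The positive solutions of this recursion are
\begin{equation}\label{eq:peak}
\bar m_n=E(2^n\sigma)e^{-A2^n\sigma},\qquad E(\xi):=2\xi\prod_{j\ge0}\Bigl(\frac{\gamma(2^{j+1}\xi)}{k(2^j\xi)}\Bigr)^{2^{-j-1}},
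\end{equation}
with $A$ constant, because $\xi\gamma(2\xi)E(2\xi)=k(\xi)E(\xi)^2$. By \eqref{eq:growth} and dominated convergence, $E$ is continuous and positive, and
\begin{equation}\label{eq:E}
\lim_{\xi\to0}\frac{E(\xi)}{\xi}=\frac{8b(0)}{k(0)},\qquad E(\xi)\asymp\xi^{\beta-\alpha}\quad\text{for }\xi\ge1.
\end{equation}
Since $\beta-\alpha>-1$, the mass $\sum_n2^n\sigma\bar m_n$ decreases strictly and continuously from $\infty$ to $0$ as $A$ runs through $(0,\infty)$. It therefore equals $M$ for a unique $A>0$, which depends continuously on $(M,\sigma)$. This defines the stationary solution $\bar f[M,\sigma]$. We call two peak solutions \emph{non-interacting} if $K$ vanishes on the product of their supports. A finite sum of pairwise non-interacting peak solutions is again stationary.

\subsection{Main results}

For a datum supported in $\Omega_I$ we set
\begin{equation}\label{eq:MN}
M:=\int\xi f_0(\dd\xi),\qquad N:=\sum_{n\in\Z}2^nf_0(2^nI).
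\end{equation}
Notice that $M/N\in I$.

\begin{theorem}[Global convergence]\label{thm:global}
Let $I$ be admissible and let $f$ be any weak solution supported in $\Omega_I$. Then there are finitely many pairwise non-interacting peak solutions $\bar f[M_i,\sigma_i]$, with
\[
\sigma_i\in I,\qquad \sum_iM_i=M,\qquad \sum_i\frac{M_i}{\sigma_i}=N,
\]
such that
\[
\int\vphi\de f_t\longrightarrow\sum_i\int\vphi\de\bar f[M_i,\sigma_i]\qquad\text{as }t\to\infty
\]
for every continuous $\vphi$ with $|\vphi(\xi)|\le C(\xi^\theta+\xi^{\theta'})$ for some $\theta,\theta'>-1$.
\end{theorem}

\begin{theorem}[Exponential convergence to one peak solution]\label{thm:exp}
In the situation of Theorem~\ref{thm:global}, assume that either
\begin{itemize}
\item[\rm(i)] $s_+<R_1s_-$, or
\item[\rm(ii)] $s_+=R_1s_-$ and $f_0$ is not concentrated on the endpoints of the intervals $2^nI$.
\end{itemize}
Then the limit is $\bar f[M,\sigma]=\sum_n\bar m_n\delta_{2^n\sigma}$ with $\sigma=M/N$. For every $\theta>-1$ there are $C,\mu>0$ such that, for all $t\ge1$,
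\begin{equation}\label{eq:rate}
\sum_{n\in\Z}2^{\theta n}\biggl(\bigl|f_t(2^nI)-\bar m_n\bigr|+\int_{2^nI}|2^{-n}\xi-\sigma|\,f_t(\dd\xi)\biggr)\le Ce^{-\mu t}.
\end{equation}
In case {\rm(i)}, $C$ and $\mu$ depend only on the kernels, $M$, $I$ and $\theta$.
\end{theorem}

By Theorem~\ref{thm:wp}, these results apply to at least one solution for every datum supported in $\Omega_I$, and to the unique solution if $\|f_0\|_*<\infty$.

\begin{theorem}[The gap cannot be removed]\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[\rm(i)] Given $k$, $\gamma$ and $M$, there is $w_0\in(0,\frac13)$ with the following property. Suppose that $Q=1$ on $[-w_0,w_0]$ and that $R_0=R_1$. Let $f_0$ have mass $M$ and $\|f_0\|_*<\infty$. Then the solution converges vaguely to a finite sum of non-interacting peak solutions if and only if $f_0$ has a gap.
\item[\rm(ii)] Given any $Q$ and any $\alpha>-1$, there are smooth $k,\gamma$ satisfying \eqref{eq:growth} with $\beta=\alpha+1$ for which \eqref{eq:cf} has a stationary solution of finite mass with a smooth, bounded, strictly positive density. If $Q\in C^2$ and $\alpha\in(0,1)$, these kernels satisfy all the assumptions of \cite{BNV2}.
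\end{itemize}
\end{theorem}

\begin{remark}[Optimality]
Theorem~\ref{thm:exp} covers every datum satisfying condition (a) of the introduction with
\[
\delta_0=\tfrac12\log_2\min\{R_1,\,2/R_0\},
\]
and it gives \eqref{eq:introsigma}. If $R_0R_1\le2$, no larger $\delta_0$ is possible: the sum of two peak solutions with phases $R_1^{\pm1/2}$ is stationary. For the kernels of Theorem~\ref{thm:sharp}(i) the value is optimal as well, since a larger one admits data without a gap. For those kernels, arbitrarily small perturbations of a peak solution may fail to converge to peaks. Finally, if $\alpha>\beta+1$, then \eqref{eq:peak} and \eqref{eq:E} show that the masses of all peak solutions are bounded, so Theorem~\ref{thm:exp} cannot hold for large $M$.
\end{remark}

\begin{remark}
We claim no rate in the generality of Theorem~\ref{thm:global}, and we do not classify the dynamics without a gap. The proof in \cite{BNV2} also describes the relative error of $f_t(2^nI)$ as $n\to\infty$ for the data considered there. We neither use nor extend that description.
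\end{remark}

\section{Strategy of the proof and auxiliary results}\label{sect:strategy}

We first show that from time $1$ on, every solution satisfies upper bounds at small and large sizes which depend only on its mass. The variance of the phases is a Lyapunov functional, but its dissipation only compares particles of the same level. Splitting makes up for this: within one unit of time it copies a fixed fraction of each level to the levels just below. This gives concentration on finitely many phases.

Next, for each limiting phase, the partial sums of the populations solve a linear equation with a maximum principle and a small source. A barrier argument shows that they approach their equilibrium values. This in turn gives lower bounds on the populations in a growing range of levels. These bounds let us control the variance by its dissipation, which yields the exponential rate.

Unless stated otherwise, constants $c,C>0$ depend only on the kernels, on $M$ and, when it is present, on $I$. Further dependences are shown by subscripts.

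\subsection{A priori bounds}

Let $f$ be a weak solution. Its coagulation rate $\lambda_t(\xi):=\int K(\xi,\eta)f_t(\dd\eta)$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_t(\xi)\le C\,\frac{(1+\xi)^{\alpha+1}}{\xi^2}\int_{(\xi/2,2\xi)}\eta f_t(\dd\eta).
\end{equation}
Define the gain measure $\mathcal G_t\ge0$ by
\[
\int\vphi\de\mathcal G_t:=\frac12\iint K(\xi,\eta)\vphi(\xi+\eta)f_t(\dd\xi)f_t(\dd\eta)+2\int b(\xi)\vphi(\xi/2)f_t(\dd\xi).
\]
Compactly supported test functions in \eqref{eq:weak} give $\partial_tf_t=\mathcal G_t-(\lambda_t+b)f_t$, as a time-integrated identity between Radon measures. On a compact set, the right-hand side is a bounded linear plus a bounded quadratic function of the restriction of $f_t$ to a larger compact set. Hence $t\mapsto f_t$ is Lipschitz, and then $C^1$, in total variation on compact sets. Consequently \eqref{eq:weak} holds for all bounded Borel $\psi$ which are constant near $0$ and near $\infty$, and for $t\ge\tau\ge0$
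\begin{equation}\label{eq:duhamel}
f_t=e^{-\int_\tau^t(\lambda_v+b)\de v}f_\tau+\int_\tau^te^{-\int_u^t(\lambda_v+b)\de v}\,\mathcal G_u\de u.
\end{equation}

\begin{lemma}\label{lem:bounds}
Every weak solution of mass $M$ satisfies, for all $t,L,p>0$,
\begin{gather}
\|f_t\|_*\le C\bigl(1+\min\{t^{-1},\|f_0\|_*\}\bigr),\label{eq:small}\\
\int_{(L,\infty)}\xi f_t(\dd\xi)\le C_p(1+t^{-1})^{p/\beta}L^{-p},\label{eq:large}\\
\sup_{\xi>0}\lambda_t(\xi)\le C\Bigl(\|f_t\|_*+(1+t^{-1})^{(\alpha-1)_+/\beta}\Bigr).\label{eq:lambdabound}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_n(t):=\int_{(0,2^n]}\xi f_t(\dd\xi)$ and $T_n(t):=\int_{(2^n,\infty)}\xi f_t(\dd\xi)$. These functions are $C^1$. By Dini's theorem, $U_{-n}$ and $T_n$ tend to $0$ as $n\to\infty$, uniformly on bounded time intervals.

\step{Step 1: small sizes.} Let $n<0$ and take $\psi=\one_{(0,2^n]}$ in \eqref{eq:weak}. The difference $\psi(\xi+\eta)-\psi(\xi)$ is nonpositive, and it equals $-1$ for $\xi,\eta\in(2^{n-1},2^n]$. Divide this interval into a fixed number of pieces, so short that $\xi K(\xi,\eta)\ge c$ when $\xi$ and $\eta$ lie in the same piece. The Cauchy--Schwarz inequality gives
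\begin{equation}\label{eq:U}
U_n'\le C(U_{n+1}-U_n)-c\,4^{-n}(U_n-U_{n-1})^2.
\end{equation}
Let $B(t)$ be either $B_0(1+t^{-1})$ or, if it is finite, the constant $\max\{B_0,\|f_0\|_*\}$. Here $B_0\ge M$ is large. We claim that $U_n(t)<B(t)4^n+\e$ for all $n$, all $t>0$ and all $\e>0$.

On a bounded time interval this can fail only for finitely many $n$, all negative, and it holds for small $t$. If it fails, consider the first time at which equality holds for some $n$. At that time
\[
U_{n+1}-U_n\le3B4^n,\qquad U_n-U_{n-1}\ge\tfrac34B4^n,\qquad U_n'\ge B'4^n.
\]
Hence $B'\le CB-cB^2$. For large $B_0$ this contradicts $B\ge B_0$ and $B'\ge-B^2/B_0$. Letting $\e\to0$ proves \eqref{eq:small}.

\step{Step 2: large sizes.} Let $n\ge2$ and $\psi=\one_{(2^n,\infty)}$. On the support of $K$ we have $\xi+\eta<3\xi$, so \eqref{eq:weak} and \eqref{eq:lambda} give
\begin{equation}\label{eq:T}
T_n'\le C2^{(\alpha-1)n}(T_{n-2}-T_n)-c\,2^{\beta n}(T_n-T_{n+1}).
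\end{equation}
We compare $T_n$ with $B(t)2^{-pn}+\e$ in the same way. At a first contact we have $2^{pn}\ge B/M$, so $n$ is large if $B$ is large. Since $\alpha-1<\beta$, there is $B_p$ such that a first contact with $B\ge B_p$ forces
\begin{equation}\label{eq:contact}
B'\le B\bigl(C4^p2^{(\alpha-1)n}-c(1-2^{-p})2^{\beta n}\bigr)\le-c_pB\,2^{\beta n}\le-c_pB\,(B/M)^{\beta/p}.
\end{equation}
For $B=B_0(1+t^{-1})^{p/\beta}$ we have $B'/B\ge-p/(\beta t)$, so \eqref{eq:contact} is impossible if $B_0$ is large. This proves \eqref{eq:large}.

Finally, \eqref{eq:lambdabound} follows from \eqref{eq:lambda}. For $\xi\ge1$ we use the mass if $\alpha\le1$, and \eqref{eq:large} with $p=\alpha-1$ if $\alpha>1$.
\end{proof}

\subsection{Equations for the phases}\label{subsect:levels}

From here to the end of Section~\ref{sect:proof}, $I$ is admissible and $f$ is a weak solution supported in $\Omega_I$. Define measures $\nu_n(t)$ on $I$ by
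\[
\int_I\vphi\de\nu_n(t):=2^n\int_{2^nI}\vphi(2^{-n}\xi)f_t(\dd\xi),
\]
and set
\[
\pi_n:=\nu_n(I),\qquad \nu:=\sum_{n\in\Z}\nu_n,\qquad a_n(s,s'):=2^{-n}K(2^ns,2^ns'),\qquad b_n(s):=b(2^ns).
\]
In double integrals the variables are $s$ and $s'$, and $\hat s:=(s+s')/2$. By the observation after Definition~\ref{def:gap}, for bounded Borel $\vphi$,
\begin{equation}\label{eq:level}
\begin{split}
\frac{\dd}{\dd t}\int\vphi\de\nu_n&=\iint a_{n-1}\vphi(\hat s)\de\nu_{n-1}\de\nu_{n-1}-\iint a_n\vphi(s)\de\nu_n\de\nu_n\\
&\quad+\int b_{n+1}\vphi\de\nu_{n+1}-\int b_n\vphi\de\nu_n.
\end{split}
\end{equation}
Let $\|\cdot\|_{\rm Lip}$ denote the supremum norm plus the Lipschitz constant, on $I\times I$ or on $I$. By \eqref{eq:K}--\eqref{eq:range},
\begin{equation}\label{eq:coeff}
\|a_n\|_{\rm Lip}\le C(4^{-n}+2^{\beta n}),\qquad \|b_n\|_{\rm Lip}\le C(1+2^{\beta n}),\qquad a_n\ge c_{n_0}4^{-n}q\quad(n\le n_0).
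\end{equation}
Lemma~\ref{lem:bounds} gives, for $t\ge1$, $n\in\Z$ and $p>0$,
\begin{equation}\label{eq:pi}
\pi_n\le C4^n,\qquad \pi_n\le C_p2^{-pn},\qquad \int a_n(s,s')\,\nu_n(\dd s')=\lambda_t(2^ns)\le C.
\end{equation}
The same bounds hold, with other constants, for $t\ge\tau$ with any $\tau>0$. They justify all the summations of \eqref{eq:level} below. In particular, for $t>0$,
\begin{equation}\label{eq:total}
\frac{\dd}{\dd t}\int\vphi\de\nu=\sum_n\iint a_n\Bigl[\vphi(\hat s)-\frac{\vphi(s)+\vphi(s')}2\Bigr]\de\nu_n\de\nu_n.
\end{equation}
Since $\xi f_t$ is narrowly continuous, $\nu(t)$ is weakly continuous up to $t=0$. The choices $\vphi=1$ and $\vphi(s)=s$ give the two conservation laws
\begin{equation}\label{eq:cons}
\nu(t)(I)=N,\qquad\int s\de\nu(t)=M.
\end{equation}
With $\sigma:=M/N$, the variance $V(t):=\int(s-\sigma)^2\de\nu(t)$ satisfies
\begin{equation}\label{eq:V}
V'=-D,\qquad D:=\frac14\sum_n\iint a_n\,(s-s')^2\de\nu_n\de\nu_n,\qquad\int_0^\infty D\de t\le V(0)\le C.
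\end{equation}

\begin{lemma}\label{lem:transfer}
Given $n_0\in\Z$ and $j_0\in\N$, there is $c=c_{n_0,j_0}>0$ such that
\[
\nu_n(t+1)\ge c\,\nu_{n+j}(t)\qquad\text{for all }t\ge1,\ n\le n_0,\ 0\le j\le j_0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:level} and \eqref{eq:pi} there is $L=L_{n_0,j_0}$ such that $\nu_n'\ge-L\nu_n+b_*\nu_{n+1}$ as measures, for $n\le n_0+j_0$ and $t\ge1$. Induction on $j$ gives
\[
\nu_n(t+\tau)\ge e^{-L\tau}\frac{(b_*\tau)^j}{j!}\,\nu_{n+j}(t)\qquad\text{for }\tau\ge0,\ n+j\le n_0+j_0.\qedhere
\]
\end{proof}

\section{The linear equation}\label{sect:linear}

Fix a peak solution with phase $\bar\sigma\in I$ and coefficients $\bar m_n$, and write
\[
\bar\pi_n:=2^n\bar m_n,\qquad\bar a_n:=a_n(\bar\sigma,\bar\sigma),\qquad\bar b_n:=b_n(\bar\sigma),\qquad d_n:=\min\{2^n,1\}.
\]
Then \eqref{eq:balance} reads
\begin{equation}\label{eq:balance2}
\bar a_n\bar\pi_n^2=\bar b_{n+1}\bar\pi_{n+1}.
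\end{equation}
We consider the equation
\begin{equation}\label{eq:linear}
H_n'=(\mathscr L_tH)_n+e_n,\qquad(\mathscr L_tH)_n:=\bar b_{n+1}(H_{n+1}-H_n)-\ell_n(t)(H_n-H_{n-1}).
\end{equation}
In the application $\ell_n$ depends on the solution. The next result only requires bounds on $\ell_n$ which hold arbitrarily far from equilibrium.

\begin{proposition}\label{prop:linear}
Let $H_n\in C^1([1,\infty))$, $n\in\Z$, solve \eqref{eq:linear}, and suppose that $H_n\to H_\infty$ uniformly in $t$ as $n\to\infty$. Assume that, for a constant $\Lambda$ and a bounded function $\omega$,
\[
\bar a_n\bar\pi_n\le\ell_n(t)\le\Lambda,\qquad|H_n(t)|\le\Lambda d_n^2,\qquad|e_n(t)|\le d_n\omega(t),\qquad|H_\infty(t)|\le\omega(t).
\]
Then there are $\kappa\in(0,\frac12]$ and $C$ such that
\[
|H_n(t)|\le Cd_ne^{-\kappa t}\Bigl(1+\sup_{1\le\tau\le t}e^{\kappa\tau}\omega(\tau)\Bigr).
\]
The constants depend only on the kernels, $I$, $\Lambda$ and the mass of the peak solution.
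\end{proposition}

\begin{proof}
\textit{Step 1: a barrier.} We construct $Z_n\asymp d_n$ such that $\mathscr L_tZ\le-2\kappa Z$. Choose $n_1$ with $\bar b_n\ge2\Lambda$ for $n>n_1$, and put $Z_n:=\sum_{j\le n}z_j$, where
\[
z_n:=\bar m_n\quad(n\le n_1),\qquad z_n:=-\delta/\bar b_n\quad(n>n_1).
\]
Since $\beta>0$, we can fix $\delta>0$ so that $\lim_{n\to\infty}Z_n=Z_{n_1}/2$. For $n\le n_1$ we have $\bar m_n\asymp2^n$ and $\bar a_n\bar\pi_n\asymp1$, by \eqref{eq:E}. In particular $Z_n\asymp d_n$ for all $n$.

Now $(\mathscr L_tZ)_n=\bar b_{n+1}z_{n+1}-\ell_nz_n$. For $n<n_1$, \eqref{eq:balance2} gives $\bar b_{n+1}z_{n+1}=\frac12\bar a_n\bar\pi_nz_n$, and so
\[
(\mathscr L_tZ)_n\le-\tfrac12\bar a_n\bar\pi_n\bar m_n\le-c\,2^n.
\]
For $n=n_1$ we have $(\mathscr L_tZ)_n\le-\delta$. For $n>n_1$ we have $(\mathscr L_tZ)_n\le-\delta+\Lambda\delta/\bar b_n\le-\delta/2$. Hence a suitable $\kappa$ exists.

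\step{Step 2: comparison.} Fix $t>1$ and let $S$ be the supremum of $e^{\kappa\tau}|H_n(\tau)|/Z_n$ over $n\in\Z$ and $\tau\in[1,t]$. Put $\Theta:=1+\sup_{[1,t]}e^{\kappa\tau}\omega(\tau)$. The quotient is at most $C$ at $\tau=1$. Uniformly in $\tau\in[1,t]$, it tends to $0$ as $n\to-\infty$ and to a limit not exceeding $C\Theta$ as $n\to\infty$.

Thus either $S\le C\Theta$, or $S$ is attained at some $(n,\tau)$ with $\tau>1$. In the second case we may assume $H_n(\tau)>0$, and then
\[
0\le\frac{\dd}{\dd\tau}\bigl(e^{\kappa\tau}H_n\bigr)\le\kappa SZ_n+S(\mathscr L_\tau Z)_n+\Theta d_n\le(-\kappa S+C\Theta)Z_n.
\]
In both cases $S\le C\Theta$.
\end{proof}

\section{Proof of the convergence results}\label{sect:proof}

\subsection{Concentration of the phases}\label{subsect:phases}

\begin{lemma}\label{lem:phases}
As $t\to\infty$, $\nu(t)$ converges weakly to a finite sum $\nu_\infty=\sum_iN_i\delta_{\sigma_i}$, where $N_i>0$ and $q(\sigma_i,\sigma_j)=0$ for $i\ne j$.
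\end{lemma}

\begin{proof}
For $\vphi\in C^2$, \eqref{eq:total} gives $|\frac{\dd}{\dd t}\int\vphi\de\nu|\le\frac12\|\vphi''\|_\infty D$, which is integrable in time. Hence $\nu(t)$ has a weak limit $\nu_\infty$.

For $n_0\in\N$, Lemma~\ref{lem:transfer} gives $\nu_{-n_0}(t+1)\ge c_{n_0}\sum_{|j|\le n_0}\nu_j(t)$. We keep only the level $-n_0$ in $D(t+1)$ and bound the levels $|j|>n_0$ by \eqref{eq:pi}. This yields
\begin{equation}\label{eq:weakdiss}
\iint q(s,s')(s-s')^2\de\nu(t)\de\nu(t)\le C_{n_0}D(t+1)+C2^{-n_0}\qquad(t\ge1).
\end{equation}
Let $t\to\infty$ along a sequence on which $D(t+1)\to0$, and then let $n_0\to\infty$. We find that $q(s,s')=0$ for any two distinct points of $\supp\nu_\infty$. Two such points differ by a factor of at least $R_1$, so there are finitely many.
\end{proof}

\subsection{Convergence of the populations}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
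In this proof the constants may also depend on $\nu_\infty$. Let $\Sigma:=\supp\nu_\infty$ and $Y(t):=\int\dist(s,\Sigma)^2\de\nu(t)$, so that $Y(t)\to0$. Put $M_i:=\sigma_iN_i$. The peak solutions $\bar f[M_i,\sigma_i]$ are non-interacting by Lemma~\ref{lem:phases} and the admissibility of $I$. The two identities in the statement follow from \eqref{eq:cons}.

Fix $i$ and use the notation of Section~\ref{sect:linear} for $\bar f[M_i,\sigma_i]$, so that $\sum_n\bar\pi_n=N_i$. Let $\chi:I\to[0,1]$ be Lipschitz, equal to $1$ at $\sigma_i$ and to $0$ at the other points of $\Sigma$. Define
\[
x_n:=\int\chi\de\nu_n,\qquad H_n:=\sum_{j\le n}(x_j-\bar\pi_j).
\]
Summing \eqref{eq:level} we obtain $H_n'=\bar b_{n+1}x_{n+1}-\bar a_nx_n^2+e_n$, where
\begin{align*}
e_n&=\sum_{j<n}\iint a_j\bigl[\chi(\hat s)-\chi(s)\bigr]\de\nu_j\de\nu_j-\iint\chi(s)\bigl[a_n-\bar a_n\chi(s')\bigr]\de\nu_n\de\nu_n\\
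&\quad+\int(b_{n+1}-\bar b_{n+1})\chi\de\nu_{n+1}.
\end{align*}
By \eqref{eq:balance2}, this is equation \eqref{eq:linear} with $\ell_n=\bar a_n(x_n+\bar\pi_n)$. From $0\le x_n\le\pi_n$, \eqref{eq:coeff} and \eqref{eq:pi} we get $\bar a_n\bar\pi_n\le\ell_n\le C$ and $|H_n|\le Cd_n^2$ for $t\ge1$. Moreover $H_n$ converges, uniformly in $t\ge1$, to $H_\infty=\int\chi\de\nu-N_i$, and $H_\infty(t)\to0$.

Each $a_j$ vanishes at pairs of distinct points of $\Sigma$. Hence the first two integrands in $e_n$ vanish on $\Sigma\times\Sigma$. The third vanishes on $\Sigma$. Using $\|a_j\|_{\rm Lip}\pi_j\le C$, the Cauchy--Schwarz inequality and \eqref{eq:pi}, we find
\[
|e_n|\le C\sum_{j\le n+1}(1+2^{\beta j})\int\dist(s,\Sigma)\de\nu_j\le C\sqrt Y\sum_{j\le n+1}(1+2^{\beta j})\sqrt{\pi_j}\le Cd_n\sqrt Y.
\]
Proposition~\ref{prop:linear} now gives
\begin{equation}\label{eq:pop}
|x_n(t)-\bar\pi_n|\le Cd_ne^{-\kappa t}\Bigl(1+\sup_{1\le\tau\le t}e^{\kappa\tau}\bigl(\sqrt{Y(\tau)}+|H_\infty(\tau)|\bigr)\Bigr),
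\end{equation}
and the right-hand side tends to $0$.

Since $Y\to0$, every weak limit point of $\nu_n(t)$ is supported in $\Sigma$, and \eqref{eq:pop} identifies its weight at each $\sigma_i$. Thus $f_t$ converges to $\sum_i\bar f[M_i,\sigma_i]$ on every interval $2^nI$. By \eqref{eq:pi},
\begin{equation}\label{eq:number}
f_t(2^nI)\le C_p\min\{2^n,2^{-pn}\}\qquad(t\ge1,\ p>0),
\end{equation}
so dominated convergence in $n$ completes the proof.
\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\textit{Step 1: the limit.} In case (i), $q>0$ on $I\times I$, so $\nu_\infty$ has one atom. In case (ii), if it had more than one, it would be supported in $\{s_-,s_+\}$. This is impossible, because $\int(s-s_-)(s_+-s)\de\nu$ is positive at $t=0$ and nondecreasing by \eqref{eq:total}. By \eqref{eq:cons}, $\nu_\infty=N\delta_\sigma$ with $\sigma=M/N$.

In case (ii), $\sigma$ is interior to $I$. So in both cases there is $\e>0$ such that
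\begin{equation}\label{eq:central}
q\ge c\quad\text{on }I\times I',\qquad I':=I\cap[\sigma-\e,\sigma+\e].
\end{equation}
In case (i) we take $\e=s_+$, so that $I'=I$. In case (ii), and only there, the constants below may depend on the solution.

We apply \eqref{eq:pop} with $\chi=1$, so that $Y=V$ and $H_\infty=0$. This gives, for $t\ge1$,
\begin{equation}\label{eq:r}
|\pi_n(t)-\bar\pi_n|\le C2^nr(t),\qquad V(t)\le r(t)^2,\qquad r(t):=e^{-\kappa t}\Bigl(1+\sup_{1\le\tau\le t}e^{\kappa\tau}\sqrt{V(\tau)}\Bigr).
\end{equation}
Since $V\to0$, also $r\to0$. In case (i) this holds uniformly over all solutions of mass $M$. Indeed, the left-hand side of \eqref{eq:weakdiss} is then at least $cV(t)$. Integrating in time and using \eqref{eq:V} gives $V(t)\le C_{n_0}/(t-1)+C2^{-n_0}$.

\step{Step 2: high levels.} Let $V_n:=\int(s-\sigma)^2\de\nu_n$, $w_n:=\max\{1,2^n\}$ and $W:=\sum_nw_nV_n$. By \eqref{eq:level} and convexity,
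\[
W'\le\sum_n\int(s-\sigma)^2\bigl[(w_{n+1}-w_n)\lambda_t(2^ns)-(w_n-w_{n-1})b_n(s)\bigr]\de\nu_n.
\]
For $t\ge1$, $\lambda_t$ is bounded, while $b_n\to\infty$ as $n\to\infty$. So the bracket is at most $C-w_n$, and $W'\le CV-W$. Also $W(1)\le C$. Set
\[
X(t):=e^{-2\kappa t}+\int_1^te^{-2\kappa(t-\tau)}V(\tau)\de\tau,\qquad\text{so that}\quad X'=V-2\kappa X.
\]
As $2\kappa\le1$, we get $W\le CX$. As $V$ is bounded and $V(\tau)\le\int_{\tau-1}^\tau V$, we also have $r^2\le CX$. Thus
\begin{equation}\label{eq:X}
r^2+W\le CX.
\end{equation}

\step{Step 3: the dissipation controls the variance.} We claim that for every sufficiently small $\delta>0$ there are $C_\delta$ and $t_\delta$ such that
\begin{equation}\label{eq:coercive}
V(t)\le C_\delta D(t+1)+C\delta X(t)\qquad\text{for }t\ge t_\delta,
\end{equation}
where $C$ is independent of $\delta$. Consider the range of levels
\[
\mathcal B=\mathcal B(t):=\{n\in\Z:\ \delta r(t)\le2^n\le1/\delta\}.
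\]
For large $t$ it is nonempty, and its largest element $n_0$ depends only on $\delta$.

By \eqref{eq:r} and Chebyshev's inequality, $\nu_m(t)(I')\ge\bar\pi_m-C2^mr-Cr^2$. We have $\bar\pi_m\ge c4^m$ for $m\le0$. Hence there is $C_1$ such that $\nu_m(t)(I')\ge c4^m$ whenever $C_1r\le2^m\le1$. Choose $j_0\in\N$ with $2^{j_0}\delta\ge C_1$. For the finitely many levels $0<m\le n_0+j_0+1$ we have $\nu_m(t)(I')\ge\bar\pi_m/2$ once $r$ is small. Therefore, for $t\ge t_\delta$, the measures
\[
\tilde\nu_n:=\nu_{n+j_0}(t)|_{I'},\qquad n\in\mathcal B\cup\{n_0+1\},
\]
have total weight at least $c_\delta4^n$. Let $p_n$ be the barycentre of $\tilde\nu_n$.

For $n\in\mathcal B$, Lemma~\ref{lem:transfer} gives both $\nu_n(t+1)\ge c_\delta(\nu_n(t)+\tilde\nu_{n+1})$ and $\nu_n(t+1)\ge c_\delta\tilde\nu_n$. We use the first bound in the variable $s$ and the second in $s'$. By \eqref{eq:coeff}, \eqref{eq:central} and Jensen's inequality,
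\begin{align*}
D(t+1)&\ge c_\delta\sum_{n\in\mathcal B}4^{-n}\iint(s-s')^2\,(\nu_n(t)+\tilde\nu_{n+1})(\dd s)\,\tilde\nu_n(\dd s')\\
&\ge c_\delta\sum_{n\in\mathcal B}\Bigl(\int(s-p_n)^2\de\nu_n(t)+4^n(p_{n+1}-p_n)^2\Bigr).
\end{align*}
Since $2^n|p_n-p_{n_0}|\le\sum_{j=n}^{n_0-1}2^{n-j}\,2^j|p_{j+1}-p_j|$, Young's inequality for convolutions gives the Hardy inequality
\[
\sum_{n\in\mathcal B}4^n(p_n-p_{n_0})^2\le4\sum_{n\in\mathcal B}4^n(p_{n+1}-p_n)^2.
\]
Write $\nu^{\rm in}:=\sum_{n\in\mathcal B}\nu_n(t)$ and $\nu^{\rm out}:=\nu(t)-\nu^{\rm in}$. As $\pi_n\le C4^n$, the last two estimates imply
\begin{equation}\label{eq:in}
\int(s-p_{n_0})^2\de\nu^{\rm in}\le C_\delta D(t+1).
\end{equation}

It remains to replace $p_{n_0}$ by $\sigma$. By \eqref{eq:pi}, $\nu^{\rm out}(I)\le C\delta^2r^2+C\delta$, so $\nu^{\rm out}(I)\le\nu^{\rm in}(I)$ for small $\delta$. By \eqref{eq:cons}, $\int(s-\sigma)\de\nu^{\rm in}=-\int(s-\sigma)\de\nu^{\rm out}$. The barycentre of $\nu^{\rm in}$ minimizes its quadratic moment, and hence
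\begin{align*}
\int(s-\sigma)^2\de\nu^{\rm in}&\le\int(s-p_{n_0})^2\de\nu^{\rm in}+\frac1{\nu^{\rm in}(I)}\Bigl(\int(s-\sigma)\de\nu^{\rm out}\Bigr)^2\\
&\le C_\delta D(t+1)+\int(s-\sigma)^2\de\nu^{\rm out},
\end{align*}
by \eqref{eq:in} and the Cauchy--Schwarz inequality. The levels below $\mathcal B$ contribute at most $C\delta^2r^2$ to the last integral, and those above $\mathcal B$ at most $\delta W$. Together with \eqref{eq:X}, this proves \eqref{eq:coercive}.

\step{Step 4: conclusion.} Fix $\delta$ so small that \eqref{eq:coercive} gives $2V(t)\le C_*D(t+1)+\kappa X(t)$ for $t\ge t_\delta$. For these times, $F(t):=X(t)+C_*V(t+1)$ satisfies
\[
F'(t)=V(t)-2\kappa X(t)-C_*D(t+1)\le-V(t)-\kappa X(t)\le-cF(t),
\]
because $V$ is nonincreasing. As $F$ is bounded, \eqref{eq:X} gives $r(t)\le Ce^{-ct}$ for all $t\ge1$.

Let $\Delta_n(t)$ be the expression in parentheses in \eqref{eq:rate}. By \eqref{eq:r} and \eqref{eq:pi},
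\[
\Delta_n\le2^{-n}\bigl(|\pi_n-\bar\pi_n|+\sqrt{\pi_nV}\bigr)\le Cr\le Ce^{-ct}.
\]
By \eqref{eq:number}, also $\Delta_n\le C_p\min\{2^n,2^{-pn}\}$. Given $\theta>-1$, choose $\vartheta\in(0,1)$ with $\theta+\vartheta>0$, and $p>0$ with $p\vartheta>\theta$. Then
\[
\sum_n2^{\theta n}\Delta_n\le C_\theta e^{-c(1-\vartheta)t}\sum_n2^{\theta n}\min\{2^n,2^{-pn}\}^\vartheta,
\]
and the last sum is finite.
\end{proof}

\section{Data without a gap}\label{sect:nogap}

\subsection{Spreading of the support}

\begin{lemma}\label{lem:support}
Assume that $R_0=R_1$. If $f$ is a weak solution and $f_0$ has no gap, then $\supp f_t=(0,\infty)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $S_t:=\supp f_t$. By \eqref{eq:duhamel}, $S_t$ is nondecreasing in $t$. The same formula shows that if $\xi,\eta\in S_\tau$ and $t>\tau$, then $\xi/2\in S_t$, and $\xi+\eta\in S_t$ provided $K(\xi,\eta)>0$. So the closed set $S:=\bigcap_{t>0}S_t$ contains $S_0$ and satisfies $2S=S$. It also contains $(\xi+\eta)/2$ whenever $\xi,\eta\in S$ and $\xi\le\eta<R_1\xi$.

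If $S\ne(0,\infty)$, its complement has a component $(\xi,\eta)$ with $\xi,\eta\in S$ and $\eta\le2\xi$. The midpoint is not in $S$, so $\eta\ge R_0\xi$. Then $I=[\eta,2\xi]$ is admissible and $S_0\subset\Omega_I$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:global}, this shows that when $R_0=R_1$ every equilibrium of finite mass either is a finite sum of non-interacting peak solutions or has full support.

\subsection{Instability of the peaks}

If the range of $K$ is close to $2$, a particle near one peak can merge with a particle of the adjacent peak, and the product lies far from all peaks. We show that the number of particles away from the peaks then grows exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
If $f_0$ has a gap, the solution converges by Theorems~\ref{thm:wp} and~\ref{thm:global}. We prove the converse.

\step{Step 1: choice of $w_0$.} The constants in this step depend only on $k$, $\gamma$ and $M$. For $\sigma\in[1,2]$ let $\bar m_n$ be the coefficients of $\bar f[M,\sigma]$; they do not depend on $Q$. Write $\xi=2^n\sigma(1+y)$ with $y\in[0,1)$, and define
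\[
\lambda^-(\xi):=\frac{\bar m_n}{\xi+2^n\sigma}\,k\Bigl(\frac{\xi+2^n\sigma}2\Bigr),\qquad
\lambda^+(\xi):=\frac{\bar m_{n+1}}{\xi+2^{n+1}\sigma}\,k\Bigl(\frac{\xi+2^{n+1}\sigma}2\Bigr),
\]
and $\bar\lambda:=\lambda^-+\lambda^+$. By \eqref{eq:peak} and \eqref{eq:E}, uniformly in $y$ and $\sigma$, we have $\lambda^+\to16b(0)/(3+y)\ge4b(0)$ as $n\to-\infty$, and $\bar\lambda\to0$ as $n\to\infty$. So there are $n_1\ge2$ and $c_1,C_1>0$ such that
\begin{equation}\label{eq:window}
\bar\lambda\ge3b\quad(n=-n_1),\qquad\bar\lambda\le b/2\quad(n=n_1),\qquad c_1\le\lambda^\pm\le C_1\quad(|n|\le n_1).
\end{equation}
Put $c_2:=\min\{c_1,b_*/3\}$ and $\e:=c_2/(2C_1)$. Let $\chi:[0,1]\to[0,1]$ be symmetric about $\frac12$, equal to $1$ on $[\frac14,\frac34]$, and equal to $(1+\e\log_2(4y))_+$ on $[0,\frac14]$. Its support is an interval $[y_0,1-y_0]$ with $0<y_0<\frac14$. For every $y$, one of the numbers $\chi(\frac y2)$ and $\chi(\frac{1+y}2)$ equals $1$, and the other is at least $\chi(y)-\e$. Hence, for $|n|\le n_1$,
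\begin{equation}\label{eq:chi}
\lambda^-\bigl[\chi(\tfrac y2)-\chi(y)\bigr]+\lambda^+\bigl[\chi(\tfrac{1+y}2)-\chi(y)\bigr]\ge c_1(1-\chi(y))-\frac{c_2}2.
\end{equation}
We take $w_0:=(1-y_0)/(3-y_0)$. If $Q=1$ on $[-w_0,w_0]$, then $q=1$ for all size ratios between $1$ and $2-y_0$. In particular $R_1>\sqrt2$, so any two peak solutions interact.

\step{Step 2: growth away from the peaks.} Suppose that $f_0$ has no gap and that $f_t$ converges as in the statement. The limit is then a single peak solution, and it has mass $M$ by Lemma~\ref{lem:bounds}. Call it $\bar f[M,\sigma]$, with $\sigma\in[1,2]$. Let
\[
\vphi(\xi):=h_n\chi(y),\qquad h_{-n_1}:=\tfrac23,\qquad h_n:=1\quad(-n_1<n\le n_1),\qquad h_n:=0\quad(|n|>n_1).
\]
This function is continuous, and its compact support $\mathcal E$ avoids the points $2^n\sigma$. Choose a continuous $\zeta$ with values in $[0,1]$, equal to $0$ on $\mathcal E$ and to $1$ at all these points. Then $1\ge\one_{\mathcal E}(\xi)\zeta(\eta)+\zeta(\xi)\one_{\mathcal E}(\eta)$. Inserting this in the gain term gives
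\[
\frac{\dd}{\dd t}\int\vphi\de f_t\ge\int_{\mathcal E}\Psi_t\de f_t,
\]
where
\[
\Psi_t(\xi):=\int K(\xi,\eta)\bigl[\zeta(\eta)\vphi(\xi+\eta)-\vphi(\xi)\bigr]f_t(\dd\eta)+b(\xi)\bigl[2\vphi(\xi/2)-\vphi(\xi)\bigr].
\]
As $t\to\infty$ we have $\lambda_t\to\bar\lambda$ and $\Psi_t\to\Psi_\infty$ uniformly on $\mathcal E$, with
\begin{align*}
\Psi_\infty&=\chi(y)\bigl[\bar\lambda(h_{n+1}-h_n)+b(2h_{n-1}-h_n)\bigr]\\
&\quad+h_{n+1}\Bigl(\lambda^-\bigl[\chi(\tfrac y2)-\chi(y)\bigr]+\lambda^+\bigl[\chi(\tfrac{1+y}2)-\chi(y)\bigr]\Bigr).
\end{align*}
For $-n_1\le n<n_1$ the first bracket is at least $b/3$, by \eqref{eq:window} and the choice of $h$. For these $n$, \eqref{eq:chi} gives $\Psi_\infty\ge c_2/2$. For $n=n_1$ we have directly $\Psi_t\ge(b-\lambda_t)\vphi\ge b_*\vphi/4$ for large $t$. Therefore
\[
\frac{\dd}{\dd t}\int\vphi\de f_t\ge c\int\vphi\de f_t\qquad\text{for large }t.
\]
The integral is positive by Lemma~\ref{lem:support}, so it cannot tend to $\int\vphi\de\bar f[M,\sigma]=0$. This is a contradiction.
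\end{proof}

\subsection{Smooth stationary solutions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
For a bounded, exponentially decaying density $f$, put
\[
\Phi(u,w):=u^2k\Bigl(\frac u2\Bigr)f\Bigl(\frac{u(1-w)}2\Bigr)f\Bigl(\frac{u(1+w)}2\Bigr),\qquad G(\xi):=\xi^2\gamma(\xi)f(\xi),
\]
where $|w|\le\frac13$. In the variables $u=\xi+\eta$ and $w=(\eta-\xi)/u$, the right-hand side of \eqref{eq:weak} becomes
\[
\frac14\int_0^\infty\psi(\xi)\bigl(\mathcal R[\Phi](\xi)+G(2\xi)-G(\xi)\bigr)\frac{\dd\xi}\xi,
\]
with
\[
\mathcal R[\Phi](\xi):=\int Q(w)(1-w)\bigl[\Phi(\xi,w)-\Phi(L_w\xi,w)\bigr]\de w,\qquad L_w:=\frac2{1-w}\in\Bigl[\frac32,3\Bigr].
\]
So $f$ is stationary if
\begin{equation}\label{eq:stat}
G(\xi)-G(2\xi)=\mathcal R[\Phi](\xi).
\end{equation}

\step{Step 1: an explicit example.} Let $h(v):=v(1+v)^{\alpha+2}e^{-v}$. For $L\in[\frac32,3]$ define
\[
j_L(u):=\frac{e^u}{u^2}\int_u^{Lu}h(v)\de v=\int_1^L\tau(1+\tau u)^{\alpha+2}e^{-(\tau-1)u}\de\tau.
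\]
This function is smooth and positive on $[0,\infty)$. The last integral shows that, as $u\to\infty$ and uniformly in $L$,
\begin{equation}\label{eq:j}
j_L(u)=u^{\alpha+1}+O(u^\alpha),\qquad j_L'(u)=O(u^\alpha),\qquad j_L''(u)=O(u^{\alpha-1}).
\end{equation}
Take
\[
f^0(\xi):=e^{-\xi},\qquad k^0(\xi):=j_2(2\xi),\qquad\gamma^0(\xi):=\int Q(w)(1-w)\,j_{L_w}(\xi)\de w.
\]
The corresponding functions are
\[
\Phi^0(u,w)=\int_u^{2u}h(v)\de v,\qquad G^0(\xi)=\int Q(w)(1-w)\int_\xi^{L_w\xi}h(v)\de v\de w,
\]
and they satisfy \eqref{eq:stat}. This proves the first assertion.

\step{Step 2: kernels which are constant near the origin.} The hypotheses of \cite{BNV2} require in addition that $k$ and $\gamma$ be flat to an order greater than one at $0$. We perturb the example so that both are constant near $0$.

For small $\e>0$, choose smooth positive $f$ and $k^1$ which are constant near $0$, coincide with $f^0$ and $k^0$ on $[\e,\infty)$, and differ from them by $O(\e)$. Let $\Phi^1$ correspond to $(f,k^1)$. The function $\mathcal R[\Phi^1-\Phi^0]$ is $\xi^2$ times a smooth function on $[0,\infty)$ of size $O(\e)$. It vanishes for $\xi\ge3\e$ and has integral zero with respect to $\dd\xi/\xi$. Hence
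\[
\varrho(\xi):=\sum_{n\in\Z}\mathcal R[\Phi^1-\Phi^0](2^n\xi)
\]
is a smooth function of mean zero and size $O(\e)$ on the circle $(0,\infty)/2^{\Z}$.

On functions of $u$ alone defined on this circle, $\mathcal R$ is a positive multiple of $\mathrm{Id}-\mathcal T$, where $\mathcal T$ is convolution with a probability density. The operator $\mathcal T$ is compact on continuous functions. Its Fourier multipliers at nonzero frequencies have modulus less than $1$. By the Fredholm alternative, $\mathcal R$ has a bounded inverse on continuous functions of mean zero. This inverse commutes with rotations, so it preserves smoothness. We obtain a smooth $P=O(\e)$ with $P(2u)=P(u)$ and $\mathcal R[P]=-\varrho$.

Fix $\chi\in C_{\rm c}^\infty((3,12))$ with $\sum_n\chi(2^nu)=1$, and define $k$ by
\[
k(u/2):=k^1(u/2)+u^{-2}e^u\chi(u)P(u).
\]
The function corresponding to $(f,k)$ is $\Phi=\Phi^1+\chi P$. Thus $J:=\mathcal R[\Phi-\Phi^0]$ is $O(\e\xi^2)$, vanishes for $\xi\ge12$, and satisfies $\sum_{n\in\Z}J(2^n\xi)=0$. Set
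\[
G(\xi):=G^0(\xi)+\sum_{n\ge0}J(2^n\xi)=G^0(\xi)-\sum_{n<0}J(2^n\xi),\qquad\gamma(\xi):=\frac{G(\xi)}{\xi^2f(\xi)}.
\]
Then \eqref{eq:stat} holds. The two expressions for $G$ show that $\gamma=\gamma^0$ for $\xi\ge12$ and that $\gamma=\gamma^0+O(\e)$ everywhere. So $k$ and $\gamma$ are positive for small $\e$. Near $0$, $\Phi$ is a constant multiple of $u^2$. Hence $G(\xi)=-\sum_{n<0}\mathcal R[\Phi](2^n\xi)$ is a constant multiple of $\xi^2$ there, and $\gamma$ is constant near $0$.

Finally, $(c''/c')f$ is stationary for the kernels $(c'k,c''\gamma)$. By \eqref{eq:j} we may thus arrange that both $k$ and $\gamma$ equal $\xi^{\alpha+1}+O(\xi^\alpha)$ at infinity, with first and second derivatives $O(\xi^\alpha)$ and $O(\xi^{\alpha-1})$. These are the remaining requirements of \cite{BNV2}.
\end{proof}

\appendix
\section{Proof of the well-posedness result}\label{sect:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
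\textit{Step 1: existence.} Let $\Omega:=\Omega_I$ if $f_0$ is supported in $\Omega_I$ with $I$ admissible, and $\Omega:=(0,\infty)$ otherwise. For $j\in\N$, replace $K$ by $K\one_{[1/j,j]^2}$ and $f_0$ by $f_0\one_{(0,j]}$. We work in the Banach space of signed Radon measures on $\Omega\cap(0,2j]$ with norm $\int\xi\,|f|(\dd\xi)$.

By the observation after Definition~\ref{def:gap}, the truncated right-hand side maps this space into itself. It is the sum of a bounded linear map and a bounded quadratic map, so there is a unique local solution. The loss rate is bounded on bounded sets. After adding a large multiple of $f$ to both sides, the Picard iteration therefore preserves positivity. Since the mass is conserved, the solution $f^j$ is global.

The partial masses $U_n^j$ and $T_n^j$ of $f^j$ satisfy \eqref{eq:T}, and \eqref{eq:U} without its negative term, with constants independent of $j$. Given $\e>0$, choose a large constant $B$, independent of $j$, such that $U_n^j(0)<B2^n+\e$ and $T_n^j(0)<B2^{-n}+\e$ for all $n$. The first contact argument of Lemma~\ref{lem:bounds}, with $p=1$ in \eqref{eq:contact}, gives
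\[
U_n^j(t)\le Be^{2Ct}2^n+\e,\qquad T_n^j(t)\le B2^{-n}+\e.
\]
Hence the measures $\xi f_t^j$ are tight, uniformly in $j$ and locally uniformly in $t$.

For each test function, the right-hand side of \eqref{eq:weak} is bounded uniformly in $j$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $\xi f_t^j$ converges narrowly, locally uniformly in $t$. The integrands in \eqref{eq:weak} are continuous with compact support, and the truncation does not affect them for large $j$. So the limit is a weak solution with datum $f_0$. It is supported in $\Omega$, which is closed in $(0,\infty)$.

\step{Step 2: uniqueness.} Let $\|f_0\|_*<\infty$ and let $f,\tilde f$ be weak solutions with this datum. By Lemma~\ref{lem:bounds}, both coagulation rates are bounded by
\[
\Lambda(t):=C_{f_0}(1+t^{-1})^{(\alpha-1)_+/\beta},
\]
which is integrable near $0$ by \eqref{eq:range}. For $g:=f-\tilde f$, bilinearity and the inequality $\xi+\eta\le3\xi$ on the support of $K$ give
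\[
\int\xi\,\bigl|\coag[f_t]-\coag[\tilde f_t]\bigr|(\dd\xi)\le C\Lambda(t)\int\xi\,|g_t|(\dd\xi).
\]
On $E_n:=(2^{-n},2^n]$ we have $\partial_tg+bg=S$, where $S$ is $\coag[f]-\coag[\tilde f]$ plus the fragmentation gain of $g$. Variation of constants gives $|g_t|+\int_0^tb|g_\tau|\de\tau\le\int_0^t|S_\tau|\de\tau$. We multiply by $\xi$ and integrate over $E_n$. The fragmentation gain contributes at most $\int_0^t\int_{2E_n}\xi b\,|g_\tau|(\dd\xi)\de\tau$, and the part over $E_n$ is absorbed by the left-hand side. Thus
\[
\int_{E_n}\xi\,|g_t|(\dd\xi)\le C\int_0^t\Lambda(\tau)\int\xi\,|g_\tau|(\dd\xi)\de\tau+\int_0^t\int_{(2^n,2^{n+1}]}\xi b\,(f_\tau+\tilde f_\tau)(\dd\xi)\de\tau.
\]
Taking $\psi=\one_{(2^n,\infty)}$ in \eqref{eq:weak} shows that
\[
\int_0^t\int_{(2^n,2^{n+1}]}\xi b\,f_\tau(\dd\xi)\de\tau\le T_n(0)+\int_0^t\Lambda(\tau)T_{n-2}(\tau)\de\tau.
\]
This tends to $0$ as $n\to\infty$ by dominated convergence, and the same holds for $\tilde f$. Letting $n\to\infty$ and applying Gr\"onwall's lemma, we conclude that $g=0$.
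\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A.~Bhattacharya and S.~Throm, \emph{Convergence to equilibrium for a class of coagulation-fragmentation equations without detailed balance}, arXiv:2602.10059.

\bibitem{BNV1} M.~Bonacini, B.~Niethammer and J.~J.~L.~Vel\'azquez, \emph{Solutions with peaks for a coagulation-fragmentation equation. Part I: stability of the tails}, arXiv:1906.08965.

\bibitem{BNV2} M.~Bonacini, B.~Niethammer and J.~J.~L.~Vel\'azquez, \emph{Solutions with peaks for a coagulation-fragmentation equation. Part II: aggregation in peaks}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 601--646. Numbering refers to arXiv:1906.08966.

\bibitem{CEL} J.~A.~Ca\~nizo, A.~Einav and B.~Lods, \emph{Uniform moment propagation for the Becker--D\"oring equation}, arXiv:1706.03524.

\bibitem{CL} J.~A.~Ca\~nizo and B.~Lods, \emph{Exponential convergence to equilibrium for subcritical solutions of the Becker--D\"oring equations}, arXiv:1211.5265.

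\bibitem{DNAW} G.~Deffuant, D.~Neau, F.~Amblard and G.~Weisbuch, \emph{Mixing beliefs among interacting agents}, Adv. Complex Syst. 3 (2000), 87--98.

\bibitem{ELMP} M.~Escobedo, Ph.~Lauren\c{c}ot, S.~Mischler and B.~Perthame, \emph{Gelation and mass conservation in coagulation-fragmentation models}, J. Differential Equations 195 (2003), 143--174.

\bibitem{GGL} J.~G\'omez-Serrano, C.~Graham and J.-Y.~Le Boudec, \emph{The bounded confidence model of opinion dynamics}, arXiv:1006.3798.

\bibitem{HNV} M.~Herrmann, B.~Niethammer and J.~J.~L.~Vel\'azquez, \emph{Instabilities and oscillations in coagulation equations with kernels of homogeneity one}, arXiv:1606.09405.

\bibitem{LM} Ph.~Lauren\c{c}ot and S.~Mischler, \emph{Convergence to equilibrium for the continuous coagulation-fragmentation equation}, Bull. Sci. Math. 127 (2003), 179--190.

\bibitem{LNV} Ph.~Lauren\c{c}ot, B.~Niethammer and J.~J.~L.~Vel\'azquez, \emph{Oscillatory dynamics in Smoluchowski's coagulation equation with diagonal kernel}, arXiv:1603.02929.

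\end{thebibliography}

\end{document}
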